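\documentclass[twocolumn,nofootinbib,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{\begin{equation}\begin{aligned}#1\end{aligned}\end{equation}}
\newcommand{\iu}{\text{i}}
\newcommand{\eu}{\text{e}}
\newcommand{\ha}{\hat{a}}
\newcommand{\had}{\hat{a}^\dagger}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nbar}{\langle\hat{n}\rangle}

\begin{document}
\title{Nonclassical light entangles any two regions of its diffraction pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Diffraction can turn nonclassical light into entangled light. We show that, behind any bounded aperture, any two disjoint regions of the far field are entangled if and only if the incident light is nonclassical, and that the partial transpose always detects this entanglement. The light may be mixed, non-Gaussian, and spread over infinitely many modes. It need only have a finite mean photon number, and we show by counterexample that this assumption cannot be dropped. This proves a conjecture of Goldberg and James in a strengthened form. We also find exactly which lossy networks entangle every nonclassical input, and we extend the necessary and sufficient conditions known for pure product inputs to networks in which all ports but one carry an arbitrary mixed state.
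\end{abstract}
\maketitle

Passive optical elements cannot entangle classical light \cite{Kim,Wang}, but they readily entangle other light. A nonclassical mode that meets the vacuum at a beam splitter always yields an entangled output \cite{Asboth}, which allows nonclassicality and entanglement to be treated as interconvertible resources \cite{VogelSperling,Killoran}. Knowing which states become entangled, and between which outputs, is thus a basic question for photonic technologies.

The answer is known for special inputs. Wolf \textit{et al}. treated Gaussian states \cite{Wolf}, and Ivan \textit{et al}. showed that nonclassical photon statistics lead to a negative partial transpose (NPT) at a beam splitter \cite{Ivan06,Ivan11}. Gholipour and Shahandeh \cite{Gholipour}, and recently Frigerio \textit{et al}. \cite{Frigerio}, gave phase-space conditions on one input mode that suffice for entanglement. For pure product inputs, Jiang \textit{et al}. showed that only equally squeezed coherent states can leave a connected network fully separable \cite{Jiang}. Goldberg and James extended this to a specified subset of outputs and applied it to diffraction \cite{GJ19}. They conjectured that a diffracting screen generates entanglement from every physically realizable nonclassical state, mixed or pure. Mixed states are the obstacle, since some nonclassical two-mode mixtures are not entangled by any beam splitter \cite{GJ18}.

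Here we prove this conjecture for every bounded aperture, taking ``physically realizable'' to mean that the mean photon number $\nbar$ is finite. We also locate the entanglement: it is present between \textit{any} two disjoint regions of the far field, however small, after the rest of the light has been discarded. This does not follow from the beam splitter results, because the two regions do not receive copies of the same field. Indeed, the statement becomes false when $\nbar$ is allowed to be infinite.

Let $\cH$ be the separable Hilbert space of input modes that may be occupied. The operator $\had(f)$, linear in $f\in\cH$, creates a photon in mode $f$. Displacements $\hat{D}(z)=\exp[\had(z)-\ha(z)]$ of the vacuum $\ket{0}$ give the coherent states $\ket{z}$. A state is classical if
\eq{\rho=\int d\mu(z)\,\proj{z}\label{eq:classical}}
for a probability measure $\mu$ on $\cH$, and is nonclassical otherwise. Every state is determined by its normally ordered characteristic function $\chi_\rho(f)=\eu^{\|f\|^2/2}\,\text{Tr}[\rho\hat{D}(f)]$, which is continuous in $f$. For a classical state, $\chi_\rho$ is the Fourier transform of $\mu$.

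A passive device sends this light to two observers, Alice and Bob, who collect the modes $\cH_A$ and $\cH_B$. All other input ports, including those that model absorption, are empty, and all other outputs are traced out. The device is then described by a contraction $T=(T_A,T_B)$ from $\cH$ to $\cH_A\oplus\cH_B$, and the observers share a state $\Phi(\rho)$ with
\eq{\chi_{\Phi(\rho)}(u+v)=\chi_\rho(T_A^\dagger u+T_B^\dagger v)\label{eq:channel}}
for $u\in\cH_A$ and $v\in\cH_B$. In particular, $\ket{z}$ becomes $\ket{T_Az}\otimes\ket{T_Bz}$, so classical inputs give separable outputs. Separable states have a positive partial transpose (PPT) \cite{Peres}.

Consider a thin screen in scalar Fourier optics \cite{Goodman,GJ19}. Propagating light of wavenumber $k$ has an angular spectrum $\phi\in\cH=L^2(\cK)$, where $\cK$ is the disc of transverse wave vectors $|\mathbf{q}|<k$. The screen multiplies the field by a mask $M(x,y)$ with $|M|\leq1$. We say that it has a \textit{bounded aperture} if $M$ vanishes outside a bounded set but does not vanish almost everywhere. Pinholes, finite slits, and finite gratings are all of this kind. An observer who collects the directions in a region $A\subset\cK$ has $\cH_A=L^2(A)$ and
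\eq{T_A\phi=\left.\cF\left(M\,\cF^{-1}\phi\right)\right|_A,\label{eq:screen}}
where $\cF$ is the unitary two-dimensional Fourier transform.

\medskip\noindent\textbf{Result 1.} \textit{Let the screen have a bounded aperture, and let $A,B\subset\cK$ be disjoint regions of positive area. For every incident state with $\nbar<\infty$, the light in $A$ and $B$ is separable if the state is classical and NPT if it is nonclassical.}\medskip

The property of diffraction responsible for this is that $T_A$ and $T_B$ are injective. To see it, suppose that $T_A\phi=0$. The Fourier transform of a square-integrable function with bounded support is real-analytic, and a real-analytic function on the plane that vanishes on a set of positive area vanishes everywhere. Since $M\cF^{-1}\phi$ has bounded support and its transform vanishes on $A$, we have $M\cF^{-1}\phi=0$. The incident field $\cF^{-1}\phi$ therefore vanishes on the aperture. This field is also real-analytic, because $\phi$ is supported in $\cK$, so $\phi=0$. The same holds for $T_B$, and Result 1 then follows from Result 2(b) below.

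No assumption is made about how much of the beam the screen blocks. The argument also covers pulses and polarization whenever each frequency and polarization component sees a mask of this kind, because injectivity holds component by component.

We now turn to general networks. The pure-state proofs of Refs. \cite{Jiang,GJ19} take the logarithm of the Bargmann function and test it for factorization, which does not decide the separability of a mixed state. We instead ask whether Bob can reproduce each of Alice's field amplitudes in mean square:
\eq{\inf_{v\in\cH_B}\left\langle\had(u-v)\,\ha(u-v)\right\rangle=0\quad\text{for all }u\in\cH_A.\label{eq:shadow}}
The infimum need not be attained. The following is proved in Appendix \ref{app:lemma}.

\medskip\noindent\textbf{Lemma.} \textit{Let $\rho_{AB}$ obey \eqref{eq:shadow}, and let Alice have finitely many modes or a finite mean photon number. If $\rho_{AB}$ is PPT, then}
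\eq{\rho_{AB}=\int d\mu(\alpha)\,\proj{\alpha}\otimes\sigma_\alpha\label{eq:cq}}
\textit{for a probability measure $\mu$ on $\cH_A$ and states $\sigma_\alpha$ of Bob's modes. In particular, $\rho_{AB}$ is separable.}\medskip

The Lemma is related to the separability of low-rank PPT states in finite dimensions \cite{Kraus,Horodecki}. Its proof builds on the link between partial transposes and moment matrices used in Refs. \cite{Ivan06,Shchukin}. The new ingredient is an approximation procedure that needs only the mean photon number, even though the norm of $v$ may diverge in \eqref{eq:shadow}.

An output annihilation operator $\ha(u-v)$ equals the input operator $\ha(T_A^\dagger u-T_B^\dagger v)$ plus an annihilation operator for the empty ports. At the output we therefore have
\eq{\left\langle\had(u-v)\,\ha(u-v)\right\rangle\leq\|T_A^\dagger u-T_B^\dagger v\|^2\,\nbar.\label{eq:bound}}
Condition \eqref{eq:shadow} thus holds whenever $\nbar<\infty$ and every input mode invisible to Bob is also invisible to Alice. This gives necessary and sufficient conditions for entanglement between the specified outputs (Appendix \ref{app:networks}).

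\medskip\noindent\textbf{Result 2.} \textit{Let the input have $\nbar<\infty$, or let $\cH$ be finite-dimensional.}

(a) \textit{If $\ker T_B\subset\ker T_A$, the output is separable if and only if it is PPT, and this holds if and only if it has the form \eqref{eq:cq}.}

(b) \textit{If $T_A$ and $T_B$ are both injective, the output is separable for classical inputs and NPT for all other inputs.}

(c) \textit{If either is not injective, some single-photon input gives a separable output.}\medskip

As an example, let $m$ ports of a generic interferometer with at least $2m$ ports be occupied. Any two disjoint groups of $m$ outputs are then entangled by every nonclassical input, with any amount of loss short of total, whereas smaller groups are not. Parts (b) and (c) also decide the question for masks without a bounded aperture, such as infinite gratings.

The Lemma applies even when no port is empty. Consider a lossless network with $N$ ports, which is the setting of Refs. \cite{Jiang,GJ19}, and label each output by the input mode that is routed to it. Suppose that a port $f$ couples partially to a specified output $u$. With a suitable choice of phase for $u$, we can write
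\eq{u=tf+rg,\qquad t,r>0,\quad t^2+r^2=1,\label{eq:partner}}
where the unit vector $g\perp f$ is the combination of the other ports that reaches $u$.

\medskip\noindent\textbf{Result 3.} \textit{Let port $f$ carry a pure state $\ket{\psi}$, and let the other ports carry any joint state $\rho'$. Output $u$ is separable from the other outputs if and only if $\ket{\psi}$ is a squeezed coherent state and}
\eq{\rho'=\int d\mu(\alpha)\,\hat{D}(\alpha g)\ket{\psi}_g\bra{\psi}\hat{D}^\dagger(\alpha g)\otimes\sigma_\alpha.\label{eq:copies}}
\textit{Here $\ket{\psi}_g$ is a copy of $\ket{\psi}$ in mode $g$, $\mu$ is a probability measure on $\mathbb{C}$, and the $\sigma_\alpha$ are states of the remaining $N-2$ modes. In every other case the output is NPT across this cut.}\medskip

The proof is in Appendix \ref{app:networks}, and it needs no energy constraint. Zero squeezing is allowed. For two ports, Result 3 says that the only states that a beam splitter fails to entangle with a pure state $\ket{\psi}$ are mixtures of displaced copies of $\ket{\psi}$, and these only when $\ket{\psi}$ is Gaussian.

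The equal-squeezing condition of Ref. \cite{GJ19} is the special case in which every port is pure. The output is then pure, so a set of outputs factorizes exactly when each member is separable from all of the other modes. For such a member $u$, the proof of Result 3 shows that $u$ is a displaced copy of each port that couples to it. These ports must therefore all be squeezed coherent states with the same squeezing.

It remains to ask whether the restriction to physically realizable states in Result 1 is real or an artifact of the proof. Appendix \ref{app:infinite} shows that it is real.

\medskip\noindent\textbf{Result 4.} \textit{For every screen and pair of regions in Result 1, and every normalized incident mode $f$, there are coherent states $\ket{z_l}$ and probabilities $p_l$ such that}
\eq{\rho_*=\frac{1}{23}\proj{1_f}+\frac{22}{23}\sum_{l=1}^\infty p_l\proj{z_l}\label{eq:counter}}
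\textit{is nonclassical and leaves $A$ and $B$ separable. Here $\ket{1_f}=\had(f)\ket{0}$, and $\rho_*$ has $\nbar=\infty$.}\medskip

Rare but very bright classical pulses can thus hide the entanglement of a single photon completely. Truncating the sum in \eqref{eq:counter} and renormalizing gives nonclassical states with finite $\nbar$, whose outputs are NPT but arbitrarily close to separable. Result 1 therefore admits no lower bound on the entanglement in terms of the single-photon weight alone.

\textit{Conclusions}:
For light of finite mean photon number, nonclassicality in front of a bounded aperture is equivalent to NPT entanglement between any two disjoint regions of the far field. Analyticity makes each region sensitive to the whole incident field, much as it underlies the entanglement of separated regions in quantum field theory \cite{VerchWerner}. The same Lemma gives exact mixed-state criteria for lossy networks with empty ports and for lossless networks with one pure port. We have not treated thermal backgrounds, or networks in which every port is mixed, and we leave these cases open.

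\appendix
\section{}
\label{app:lemma}

Here we prove the Lemma, writing $\rho$ for $\rho_{AB}$. The PPT condition states that
\eq{\sum_{i,j}\bra{x_i\otimes y_j}\rho\ket{x_j\otimes y_i}\geq0\label{eq:ppt}}
for all finite families of vectors $x_i$ of Alice and $y_i$ of Bob. We call a vector \textit{finite} if its photon number is bounded.

We use two standard tools. The first is Nussbaum's theorem \cite{Nussbaum,Schmudgen}: a linear functional $L$ on real polynomials in $s_1,\dots,s_n$ is integration against a positive measure on $\mathbb{R}^n$ if $L(p^2)\geq0$ for all $p$ and $\sum_{k\geq1}L(s_j^{2k})^{-1/2k}=\infty$ for each $j$.

The second lets us pass to infinitely many modes. Fix an orthonormal basis of modes, and suppose that a positive trace-class operator with finite mean photon number has marginals on the first $d$ modes that are mixtures of coherent states for every $d$. Then the operator is itself such a mixture. Indeed, the measures for different $d$ are consistent, by uniqueness of Fourier transforms, and Kolmogorov's theorem extends them to a measure on sequences $(z_1,z_2,\dots)$. The integral of $\sum_j|z_j|^2$ is the mean photon number, so this measure is carried by square-summable sequences. The resulting mixture has the correct characteristic function on a dense set of modes, and hence everywhere. We call this the \textit{extension property}.

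\subsection{Moving creation operators to Bob}

Let $\hat{c}=\ha(u-v)$ have $\langle\hat{c}^\dagger\hat{c}\rangle<\infty$, and let $\rho=\sum_lr_l\proj{\psi_l}$ be a spectral decomposition with $r_l>0$. For any finite vector $\Psi$,
\eq{\|\sqrt{\rho}\,\hat{c}^\dagger\Psi\|^2=\sum_lr_l|\langle\hat{c}\psi_l|\Psi\rangle|^2\leq\langle\hat{c}^\dagger\hat{c}\rangle\|\Psi\|^2.\label{eq:onestep}}

Let $\hat{q}$ be a product of Alice's creation operators, $X$ a finite set of her finite vectors, $y$ a finite vector of Bob, and $\epsilon>0$. We claim that there is a finite vector $y'$ such that
\eq{\|\sqrt{\rho}\,(\hat{q}x\otimes y-x\otimes y')\|<\epsilon\quad\text{for all }x\in X.\label{eq:move}}
We use induction on the degree of $\hat{q}$, with degree zero being trivial. Write $\hat{q}=\hat{q}'\had(u)$. The hypothesis for $\hat{q}'$ and the set $\had(u)X$ gives a finite $y''$ with
\eq{\|\sqrt{\rho}\,(\hat{q}x\otimes y-\had(u)x\otimes y'')\|<\epsilon/2}
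for all $x\in X$. With $y''$ now fixed, \eqref{eq:shadow} and \eqref{eq:onestep} provide a $v$ such that $\|\sqrt{\rho}\,\had(u-v)(x\otimes y'')\|<\epsilon/2$ for all $x\in X$. Then $y'=\had(v)y''$ satisfies \eqref{eq:move}. Each $v$ is chosen after the previous ones, which is why no higher moments are needed.

\subsection{Alice's conditional states are classical}

Fix an orthonormal basis of $\cH_A$ and a number $d$. Let $\xi$ be a Fock state of Alice's modes beyond the first $d$, and let $y$ be a finite vector of Bob. Then $\sigma=\bra{\xi\otimes y}\rho\ket{\xi\otimes y}$ is a positive trace-class operator on $d$ modes. Using multi-indices $m$ and $n$, define a linear functional on polynomials in $z\in\mathbb{C}^d$ and $\bar{z}$ by
\eq{L(z^m\bar{z}^n)=\sqrt{m!\,n!}\,\bra{m}\sigma\ket{n}.\label{eq:L}}
It is real on real polynomials because $\sigma$ is Hermitian.

Given a polynomial $p=\sum_ic_iz^{m_i}\bar{z}^{n_i}$, set $x_i=\bar{c}_i(\had)^{m_i}\ket{0}\otimes\xi$. Choose $y_i$ by \eqref{eq:move}, with $\hat{q}=(\had)^{n_i}$ and $X=\{x_j\}$. As $\epsilon\to0$, the vector $\sqrt{\rho}(x_j\otimes y_i)$ converges to $\sqrt{\rho}[(\had)^{n_i}x_j\otimes y]$ for all $i$ and $j$. The limit of \eqref{eq:ppt} is therefore
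\eq{0\leq\sum_{i,j}c_i\bar{c}_jL\left(z^{m_i+n_j}\bar{z}^{m_j+n_i}\right)=L\left(|p|^2\right).}

For each coordinate $z_j$ and all nonnegative integers $l,l'$, Eq. \eqref{eq:L} gives $|L(z_j^l\bar{z}_j^{l'})|\leq\|\sigma\|\sqrt{(l+l')!}$. If $s$ is the real or imaginary part of $z_j$, the binomial theorem then gives
\eq{L(s^{2k})\leq\|\sigma\|\sqrt{(2k)!}\leq\|\sigma\|(2k)^k.}
Since $\sum_k(2k)^{-1/2}$ diverges, Nussbaum's theorem represents $L$ by a positive measure $\nu$ on $\mathbb{C}^d$. By monotone convergence, the measure $\eu^{|z|^2}d\nu$ has total mass
\eq{\sum_m\frac{L(|z^m|^2)}{m!}=\text{Tr}\,\sigma<\infty.}
Comparing Fock matrix elements shows that $\sigma=\int d\nu(z)\,\eu^{|z|^2}\proj{z}$.

Summing over $\xi$, we find that the $d$-mode marginal of $\bra{y}\rho\ket{y}$ is a mixture of coherent states. If Alice has finitely many modes, we take $d$ to be their number, and otherwise we use the extension property. In both cases,
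\eq{\bra{y}\rho\ket{y}=\int d\mu_y(\alpha)\,\proj{\alpha}}
for a unique finite positive measure $\mu_y$ on $\cH_A$.

\subsection{Constructing the decomposition}

Polarization gives complex measures $\mu_{y,y'}$ that represent $\bra{y}\rho\ket{y'}$. They are sesquilinear in $(y,y')$, by uniqueness of Fourier transforms, so $|\mu_{y,y'}(S)|^2\leq\mu_y(S)\mu_{y'}(S)$ for every Borel set $S$. Let $\{\eta_k\}$ be Bob's Fock basis. Then $\mu=\sum_k\mu_{\eta_k}$ is a probability measure, and each $\mu_{\eta_k,\eta_l}$ has a density $(\sigma_\alpha)_{kl}$ with respect to it.

For almost every $\alpha$, this matrix has unit trace. It is also positive semidefinite for almost every $\alpha$, as one sees by testing it on the countable set of vectors with finitely many nonzero components, all complex rational. It therefore defines a state $\sigma_\alpha$. The two sides of \eqref{eq:cq} now have the same matrix elements in Bob's basis, which proves the Lemma.

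\section{}
\label{app:networks}

Here we derive Results 2 and 3 from the Lemma.

\subsection{Networks with empty ports}

The closure of the range of $T_B^\dagger$ is $(\ker T_B)^\perp$. If $\ker T_B\subset\ker T_A$, this closure contains every $T_A^\dagger u$. For $\nbar<\infty$, Eq. \eqref{eq:bound} then implies \eqref{eq:shadow}, and Alice's mean photon number is at most $\nbar$.

If instead $\cH$ is finite-dimensional, we can solve $T_B^\dagger v=T_A^\dagger u$ exactly. The left-hand side of \eqref{eq:bound} then vanishes whatever the value of $\nbar$. Alice's light occupies only the finite-dimensional range of $T_A$, to which we restrict her modes.

In both cases, the Lemma shows that a PPT output has the form \eqref{eq:cq}. States of that form are separable, and separable states are PPT, which proves part (a).

For part (b), suppose that the output is PPT. By part (a), Alice's marginal is classical, so $u\mapsto\chi_\rho(T_A^\dagger u)$ is a positive-definite function. The range of $T_A^\dagger$ is dense because $T_A$ is injective, so $\chi_\rho$ is positive definite on all of $\cH$ by continuity. Bochner's theorem makes every finite-mode marginal of $\rho$ classical, and the extension property makes $\rho$ classical. The converse was noted after \eqref{eq:channel}.

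For part (c), a photon in a mode of $\ker T_A$ leaves Alice with the vacuum, so the output is a product state. The same holds with the observers exchanged.

\subsection{Networks with a pure port}

Let $\cH_A$ be spanned by $u$, and let $\cH_B$ be its orthogonal complement. Define $v=rf-tg\in\cH_B$, so that $f=tu+rv$ and $g=ru-tv$. Write $\rho=\proj{\psi}\otimes\rho'$.

We first show that $\ket{\psi}$ is Gaussian if $\rho$ is PPT. Entanglement from a non-Gaussian pure port is already implied by the criteria of Refs. \cite{Gholipour,Frigerio}, since such states have maximal nonclassical depth \cite{Lutkenhaus}. We give a direct proof using zeros of the Bargmann function, in the manner of Hudson \cite{Hudson}.

Let $\ket{E(z)}=\eu^{\had(z)}\ket{0}$, and set
\eq{Q(z,w)=\bra{E(z)}\rho\ket{E(w)},\quad b(s)=\langle\psi|E(sf)\rangle.}
The function $b$ is entire and not identically zero. Write $z=z_A+z_B$ for the components in $\cH_A$ and $\cH_B$. Apply \eqref{eq:ppt} with $x_1\propto E(z_A)$, $y_1=E(w_B)$, $x_2\propto E(w_A)$, and $y_2=E(z_B)$. Optimizing the two coefficients gives
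\eq{|Q(z,w)|^2&\leq Q(z',z')\,Q(w',w'),\\ z'&=z_A+w_B,\quad w'=w_A+z_B.\label{eq:minor}}
Choose $z_0\perp f$ with $\bra{E(z_0)}\rho'\ket{E(z_0)}>0$, and take $z=z_0+sf$ and $w=z_0+s'f$. Then $Q(z,w)$ is a positive multiple of $\overline{b(s)}b(s')$. The component of $z'$ along $f$ is $t^2s+r^2s'$, so $Q(z',z')$ contains the factor $|b(t^2s+r^2s')|^2$.

If $b(s_0)=0$, then \eqref{eq:minor} forces $b(s)b(s')=0$ on the whole line $t^2s+r^2s'=s_0$. This is impossible because $b$ has only countably many zeros. Hence $b$ has no zeros. Since $|b(s)|\leq\eu^{|s|^2/2}$, Hadamard's theorem makes $b$ the exponential of a polynomial of degree at most two. Up to a phase, then, $\ket{\psi}=\hat{D}(\beta f)\hat{S}_f\ket{0}$, where $\hat{S}_f=\exp\{[\lambda\had(f)^2-\bar{\lambda}\ha(f)^2]/2\}$.

For any $\ket{\psi}$ of this form, define $\hat{V}=\hat{D}(\beta f)\hat{S}_f\hat{S}_g$, with the same $\lambda$ in each squeezer. The pairs $(f,g)$ and $(u,v)$ are related by a real orthogonal matrix, so $\hat{S}_f\hat{S}_g=\hat{S}_u\hat{S}_v$. Thus $\hat{V}$ is a product of local unitaries, and it affects neither separability nor the PPT property. We have
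\eq{\hat{V}^\dagger\rho\hat{V}=\ket{0}_f\bra{0}\otimes\rho'',\qquad\rho''=\hat{S}_g^\dagger\rho'\hat{S}_g.\label{eq:unsqueezed}}
Condition \eqref{eq:copies} is equivalent to $\rho''$ being a mixture of products of a coherent state in mode $g$ with a state of the other $N-2$ modes. When it holds, \eqref{eq:unsqueezed} is a mixture of products that are coherent in both $u$ and $v$, so the output is separable. Applying $\hat{V}$ shows that output $u$ is then a mixture of displaced copies of $\ket{\psi}$.

Conversely, let $\rho$ be PPT. Mode $f=tu+rv$ is empty in \eqref{eq:unsqueezed}, so this state obeys \eqref{eq:shadow} with the infimum attained. The Lemma writes it as $\int d\mu(\alpha)\proj{\alpha u}\otimes\tilde{\sigma}_\alpha$, and
\eq{0=\langle\had(f)\ha(f)\rangle=\int d\mu(\alpha)\,\text{Tr}\left(\tilde{\sigma}_\alpha\hat{c}_\alpha^\dagger\hat{c}_\alpha\right),}
where $\hat{c}_\alpha=t\alpha+r\ha(v)$. For almost every $\alpha$, mode $v$ is therefore in the coherent state with amplitude $-t\alpha/r$. Being pure, this mode factors out of $\tilde{\sigma}_\alpha$. Since $\alpha u-(t\alpha/r)v=(\alpha/r)g$, the state $\rho''$ has the required form. This proves Result 3.

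\section{}
\label{app:infinite}

Here we construct the state \eqref{eq:counter}. We add classical noise until the output is separable, as in the robustness of entanglement \cite{VidalTarrach}. The difficulty is that the noise must be supplied in front of the screen.

The range of $T$ is dense in $\cH_A\oplus\cH_B$. Indeed, $T^\dagger(u+v)$ is the restriction of $\cF[\bar{M}\cF^{-1}(u+v)]$ to $\cK$. If it vanishes, the injectivity argument following Result 1 gives $u+v=0$. Then $u=v=0$, because $A$ and $B$ are disjoint.

Write $X\preceq Y$ when $Y-X$ lies in the trace-norm-closed convex cone generated by product states. If $0\leq X\leq X'$ and $0\leq Y\leq Y'$, then
\eq{X\otimes Y\preceq X'\otimes Y',\label{eq:order}}
since the difference is $(X'-X)\otimes Y'+X\otimes(Y'-Y)$. With $\ket{w^n}=\had(w)^n\ket{0}/n!$, the phase average of $\proj{w}$ is the classical state
\eq{\theta(w)=\eu^{-\|w\|^2}\sum_{n\geq0}\proj{w^n}.\label{eq:theta}}

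\subsection{Supplying the noise from the input}

Let $\|w\|\leq1/10$, and set $\ket{\gamma}=\sum_{n\geq1}\ket{w^n}=\sum_{n\geq1}10^{-n}\ket{(10w)^n}$. The Cauchy-Schwarz inequality gives $\proj{\gamma}\leq(\eu/99)\,\theta(10w)$. Since $\ket{w}=\eu^{-\|w\|^2/2}(\ket{0}+\ket{\gamma})$ and $2\eu/99<1/16$,
\eq{\proj{w}\leq2\proj{0}+\tfrac{1}{16}\theta(10w).\label{eq:local}}

Fix a dense sequence $(z_l)$ in $\cH$. For $\zeta\in\cH_A\oplus\cH_B$, let $l(\zeta)$ be the first index with $\|\zeta-Tz_l\|<1/10$. On each side, apply \eqref{eq:local} to the corresponding component of $\zeta-Tz_{l(\zeta)}$, and displace it by the corresponding component of $Tz_{l(\zeta)}$. Combining the two inequalities by \eqref{eq:order} gives
\eq{\proj{\zeta}\preceq4\,\Phi\left(\proj{z_{l(\zeta)}}\right)+\tfrac{1}{2}\kappa_\zeta.\label{eq:coherentbound}}
Here $\kappa_\zeta$ is a classical state of $A$ and $B$ that depends measurably on $\zeta$. It collects the three terms containing $\theta$, whose total weight is $4/16+1/256<1/2$.

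Now let $\tau$ be any classical state of $A$ and $B$. Integrating \eqref{eq:coherentbound} gives $\tau\preceq4\Phi(\rho_1)+\tau_1/2$, where $\rho_1$ is a mixture of the states $\ket{z_l}$ and $\tau_1$ is classical. We apply the same bound to $\tau_1$, and so on, to find
\eq{\tau\preceq8\sum_{n=1}^m2^{-n}\Phi(\rho_n)+2^{-m}\tau_m.}
The cone is closed, so the limit $m\to\infty$ yields
\eq{\tau\preceq8\,\Phi(\rho_+),\qquad\rho_+=\sum_{n\geq1}2^{-n}\rho_n.\label{eq:dominate}}
The state $\rho_+$ has the form $\sum_lp_l\proj{z_l}$.

\subsection{Hiding a single photon}

Define $\ket{h_A}=\had(T_Af)\ket{0}$, $\ket{h_B}=\had(T_Bf)\ket{0}$, and $\ket{h}=\ket{h_A}\ket{0}+\ket{0}\ket{h_B}$. Then
\eq{\Phi(\proj{1_f})=\proj{h}+\left(1-\|Tf\|^2\right)\proj{0,0}.}
Averaging the projector on $(\ket{0}+\eu^{\iu\varphi}\ket{h_A})\otimes(\ket{0}+\eu^{\iu\varphi}\ket{h_B})$ over $\varphi$ shows that
\eq{0\preceq\proj{h}+\proj{0,0}+\proj{h_A,h_B}.}
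By \eqref{eq:theta}, $\proj{0}+\proj{h_A}\leq\eu^{\|T_Af\|^2}\theta(T_Af)$, and likewise for $B$. Take $\tau=\theta(T_Af)\otimes\theta(T_Bf)$. Using \eqref{eq:order} and $\|Tf\|\leq1$, we obtain
\eq{\proj{0,0}+\proj{h_A,h_B}\preceq\eu\,\tau.}
Together with \eqref{eq:dominate} and $8\eu<22$, this gives
\eq{0\preceq\Phi(\proj{1_f})+\eu\,\tau\preceq\Phi\left(\proj{1_f}+22\rho_+\right).}
Hence $\Phi(\rho_*)$ is separable.

Finally, for real $s$,
\eq{\chi_{\rho_*}(sf)=\tfrac{1}{23}\left[1-s^2+22\chi_{\rho_+}(sf)\right].}
This is unbounded, whereas $|\chi|\leq1$ for $\rho_+$ and for every other classical state. Thus $\rho_*$ is nonclassical, and Result 1 forces its mean photon number to be infinite. This proves Result 4.

\end{document}
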